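\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Range of Clique Counts in Graphs, One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $\Gamma(n)$ for the set of integers that occur as the number of cliques of an $n$-vertex graph. Neve, Pokrovskiy and Shapiro proved that $|\Gamma(n)| \geq 2^{n-4\ln(2)\log^3(n)}$ for large $n$. We give a one-page proof of the stronger bound $|\Gamma(n)| \geq 2^{n-\lceil \log n\rceil^2}$ for all $n \geq 2$.
\end{abstract}

\section{Introduction}

Counting complete subgraphs is a classical theme of extremal graph theory. Throughout, a \emph{clique} is any set of pairwise adjacent vertices, the empty set included. Much of the literature asks how many cliques a graph can have under some restriction. For example, Zykov~\cite{zykov} treated graphs of bounded clique number, and Wood~\cite{wood} treated graphs with given numbers of vertices and edges. A different kind of question asks how many distinct values can occur. For the sizes of the maximal cliques of a graph, this was studied by Moon and Moser~\cite{moon_moser}, Erd\H{o}s~\cite{erdos} and Spencer~\cite{spencer}.

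Our subject is a question of the second kind. We write $\gamma(G)$ for the number of cliques of~$G$, and $\Gamma(n)$ for the set of values that $\gamma$ takes on graphs with $n$ vertices. Clearly $|\Gamma(n)| \leq 2^n$, and the problem is to decide how far this is from the truth. The first estimates are due to Erd\H{o}s and Ern\'e. Here and below, $\log$ denotes the binary logarithm.

\begin{theorem}[\cite{erdos_erne}]
If $n$ is large enough, then $2^{n-6n^{5/6}} \leq |\Gamma(n)| = O(2^{n-0.4\log n})$.
\end{theorem}

Kov\'acs and Nagy~\cite{kovacs_nagy}, working with independent sets in the complement, showed that $\log|\Gamma(n)| \geq n - 2^{(1+o(1))\sqrt{\log n}}$ for infinitely many $n$. Neve, Pokrovskiy and Shapiro then brought the loss in the exponent down to a power of $\log n$.

\begin{theorem}[\cite{nps}]
\label{thm:nps}
If $n$ is large enough, then $|\Gamma(n)| \geq 2^{n-4\ln(2)\log^3(n)}$.
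\end{theorem}

Their proof builds a gadget that prescribes an interval of binary digits of the clique count, glues together many such gadgets, and bounds the number of gadgets by comparing two recurrences. We give a shorter, self-contained argument, which uses one explicit graph and also yields a better bound.

\begin{theorem}
\label{thm:main}
For every $n \geq 2$, we have $|\Gamma(n)| \geq 2^{n-\lceil \log n\rceil^2}$.
\end{theorem}

Theorem~\ref{thm:nps} follows, since $\lceil \log n\rceil^2 \leq 4\log^2(n) \leq 4\ln(n)\log^2(n) = 4\ln(2)\log^3(n)$ for all $n \geq 3$.

\section{Notation and Outline of Proof}

Let $[m] \coloneqq \{1,\dots,m\}$. A \emph{non-edge} of a graph is a pair of distinct non-adjacent vertices.

In Section~\ref{sec:base} we construct a \emph{base graph} with non-edges $e_1,\dots,e_m$ such that adding $e_d$ increases the clique count by an odd multiple of $2^{m-d}$, no matter which of the others have already been added. Thus $e_d$ flips one binary digit of the count and preserves all lower digits. In Section~\ref{sec:proof} we use these edges to choose the last $m$ digits one by one.

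The shape of the base graph comes from earlier work. Attaching small, mutually non-adjacent groups of vertices to one large clique, and counting cliques according to their part outside it, is the framework of Kov\'acs and Nagy~\cite{kovacs_nagy}, and is also used in~\cite{nps}. From~\cite{nps} we take the use of blocks of size $2^p$ to produce a given exponent, the labelling of clique vertices by binary strings, and the idea of treating low digits first. Similar blocks appear already in~\cite{moon_moser, spencer}.

The saving comes from handling a single digit at a time. In~\cite{nps}, unwanted terms are pushed past a whole interval of digits, which takes large sets of padding vertices. We only need them to be divisible by one extra factor of $2$, and the blocks provide this themselves. A single dyadic partition of the clique then serves for all digits, and no recurrence arises.

\section{Constructing the Base Graph}
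\label{sec:base}

\begin{lemma}
\label{lem:base}
Let $m$ and $\ell$ be positive integers with $m < 2^\ell$. There is a graph $H$ on $m+\ell^2$ vertices with distinct non-edges $e_1,\dots,e_m$ for which the following holds. Let $H_X$ denote $H$ with the edges $\{e_i : i \in X\}$ added. Then for all $X \subseteq [m]$ and $d \in [m]\setminus X$, the difference $\gamma(H_{X\cup\{d\}}) - \gamma(H_X)$ is an odd multiple of $2^{m-d}$.
\end{lemma}

\begin{proof}
Partition $M \coloneqq [m]$ into the blocks $B_r \coloneqq \{d \in M : 2^r \leq d < 2^{r+1}\}$ for $0 \leq r < \ell$. If $d \in B_r$, then $|B_p| = 2^p$ for all $p<r$, and $d - 2^r < |B_r| \leq 2^r \leq d$. Hence $0 \leq d-|B_r| < 2^r$, and the binary expansion of $d - |B_r|$ gives a set $P_d \subseteq \{0,\dots,r-1\}$ with
\begin{equation}
\label{eq:digits}
d = |B_r| + \sum_{p \in P_d} |B_p|.
\end{equation}

The graph $H$ consists of a clique on $M$ and, for each $0 \leq r < \ell$, a clique on a set
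\[
W_r \coloneqq \{s_{r,p} : 0 \leq p < r\} \cup \{z_{r,h} : 0 \leq h \leq r\}
\]
of $2r+1$ new vertices. This makes $m+\ell^2$ vertices in total. The only other edges are as follows.
\begin{itemize}
\item Each $z_{r,h}$ is joined to all of $M \setminus B_r$.
\item Each $s_{r,p}$ is joined to all of $M \setminus (B_r \cup B_p)$, and to those $d \in B_r$ with $p \in P_d$.
\end{itemize}
For $d \in B_r$, let $e_d$ be the non-edge between $d$ and $z_{r,|P_d|}$.

Now fix $X \subseteq [m]$ and $d \in B_r \setminus X$, and put $z \coloneqq z_{r,|P_d|}$. From here on, adjacency refers to~$H_X$. The common neighbours of $d$ and $z$ outside $M$ form the clique $T \coloneqq \{s_{r,p} : p \in P_d\}$. For $S \subseteq T$, let $N(S)$ be the set of vertices of $M$ adjacent to every vertex of $S \cup \{z\}$. The cliques created by adding $e_d$ are exactly the sets $\{d,z\} \cup S \cup Q$ with $S \subseteq T$ and $Q \subseteq N(S)$, so
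\begin{equation}
\label{eq:count}
\gamma(H_{X\cup\{d\}}) - \gamma(H_X) = \sum_{S \subseteq T} 2^{|N(S)|}.
\end{equation}

Consider first the term $S=T$. Suppose that some $i \in B_r$ lies in $N(T)$. Adjacency to $z$ gives $i \in X$ and $|P_i| = |P_d|$, while adjacency to all of $T$ gives $P_i \supseteq P_d$. So $P_i = P_d$, and $i = d$ by~\eqref{eq:digits}, contrary to $d \notin X$. Thus $N(T)$ avoids $B_r$. Within $M \setminus B_r$, the vertex $z$ is adjacent to everything, and $s_{r,p}$ misses exactly $B_p$. Therefore
\[
N(T) = M \setminus \Bigl(B_r \cup \bigcup_{p \in P_d} B_p\Bigr),
\]
and $|N(T)| = m-d$ by~\eqref{eq:digits}.

Any other $S$ omits some $s_{r,p} \in T$. Then $N(S)$ contains both $N(T)$ and the non-empty block~$B_p$, so $|N(S)| > m-d$. Hence one term in~\eqref{eq:count} equals $2^{m-d}$, and all the others are divisible by~$2^{m-d+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
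\label{sec:proof}

Let $\ell \coloneqq \lceil \log n\rceil$ and $m \coloneqq n-\ell^2$. There is nothing to prove if $m \leq 0$. Otherwise $1 \leq m < n \leq 2^\ell$, and Theorem~\ref{thm:main} is a consequence of the following more precise statement.

\begin{theorem}
For positive integers $m$ and $\ell$ with $m<2^\ell$, the set $\Gamma(m+\ell^2)$ meets every residue class modulo $2^m$.
\end{theorem}

\begin{proof}
Fix an integer $x$. Start with the graph $H$ of Lemma~\ref{lem:base}, and consider $d = m, m-1, \dots, 1$ in turn. On reaching $d$, suppose that the current graph $G$ satisfies $\gamma(G) \equiv x \pmod{2^{m-d}}$, as is trivially the case for $d=m$. If $\gamma(G)-x$ is an odd multiple of $2^{m-d}$, add the edge $e_d$; otherwise do nothing. By Lemma~\ref{lem:base}, the congruence now holds modulo $2^{m-d+1}$. After the step $d=1$, it holds modulo $2^m$.
\end{proof}

\section{Concluding Remarks}

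Neve, Pokrovskiy and Shapiro~\cite{nps} asked which power of $\log n$ describes $n - \log|\Gamma(n)|$, noting that it lies between $1$ and $3$. Theorem~\ref{thm:main} shows that it is at most $2$. The following observation, which plays no part in the proof above, shows that it is exactly $2$. Its first step, the split according to the matching number of the complement, is taken from~\cite[Section~3]{kovacs_nagy}.

\begin{proposition}
There is a constant $c>0$ such that $\log|\Gamma(n)| \leq n - c\log^2(n)/\log\log n$ for all large $n$.
\end{proposition}

\begin{proof}
Put $L \coloneqq \log n$, $J \coloneqq \lfloor L/(10\log L)\rfloor$ and $t \coloneqq \lfloor JL/8\rfloor$, so that $2t \leq L^2$. For $0 \leq j \leq J$, let $D_j \coloneqq \sqrt{n}\,L^{5j}$, and note that $D_j \leq n$.

An $n$-vertex graph $G$ with $t$ disjoint non-edges has $\gamma(G) \leq (3/4)^t 2^n$. In any other $G$, removing the ends of a maximal family of disjoint non-edges leaves a clique $K$, and the removed set $W$ has size at most $2t$. For $w \in W$, let $\delta(w)$ be its number of non-neighbours in~$K$. By averaging, there is $j \in [J]$ for which $Z \coloneqq \{w \in W : D_{j-1} < \delta(w) \leq D_j\}$ has size at most $2t/J \leq L/4$. Let $Y \coloneqq \{w \in W : \delta(w) \leq D_{j-1}\}$ and $G' \coloneqq G[K \cup Y \cup Z]$. A clique of $G$ not contained in $G'$ has a vertex with more than $D_j$ non-neighbours in $K$, so
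\[
0 \leq \gamma(G)-\gamma(G') \leq 2^{|W|}\,2^{|K|-D_j} = 2^{n-D_j}.
\]

Let $U$ be the set of vertices of $K$ with a non-neighbour in $Y$, so that $|U| \leq 2tD_{j-1}$. Up to isomorphism, $G'$ is determined by the following data:
\begin{itemize}
\item the sizes of $Y$, $Z$ and $U$;
\item the adjacencies of the pairs in $Y \cup Z \cup U$ that meet $Y \cup Z$, of which there are at most $2t(2t+2tD_{j-1}) \leq 2D_j/L$;
\item for each of the at most $n^{1/4}$ subsets of $Z$, the number of vertices of $K \setminus U$ having that subset as their neighbourhood in $Z$.
\end{itemize}
For a given $j$ and large $n$, this leaves at most $(n+1)^{3+n^{1/4}}\,2^{2D_j/L} \leq 2^{D_j/2}$ values of $\gamma(G')$. Hence
\[
|\Gamma(n)| \leq (3/4)^t2^n + \sum_{j \in [J]} 2^{D_j/2}\bigl(2^{n-D_j}+1\bigr) \leq (3/4)^t2^n + 2J\cdot 2^{n-\sqrt{n}/2}.
\]
Since $t = \Theta(L^2/\log L)$, the result follows.
\end{proof}

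The two bounds on $n - \log|\Gamma(n)|$ differ by a factor of order $\log\log n$, which we do not attempt to remove here. For the analogous question about numbers of spanning trees, see~\cite{abg, ckp, jain}.

\end{document}
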